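# The thermodynamic limit of the Hartree model for dense and dilute crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy per cell of a large crystal in Hartree's model, in which every electron has its own orbital and does not interact with itself. The model is not convex. Catto, Le Bris and Lions conjectured that its thermodynamic limit is a periodic problem for a single orbital. We prove the conjecture for unit point charges on any Bravais lattice, at all sufficiently high and all sufficiently low densities. In these regimes the minimizer in every supercell is unique up to the obvious symmetries, with exactly one orbital centred on each nucleus. We also show that the conjectured formula is false for some smooth nuclear charges on dense cubic lattices. Point nuclei at intermediate densities remain open.

## 1. Introduction

### 1.1. Setting of the problem.

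Let $\Gamma_1\subset\mathbb R^3$ be a lattice and let $\Gamma=a\Gamma_1$, with $a>0$. We write $\Omega$ for the Voronoi cell of $\Gamma$ and $\Gamma^*$ for the reciprocal lattice. For $\Lambda\subset\Gamma$ we set $f_\Lambda=\sum_{y\in\Lambda}f(\cdot-y)$. The nuclear charge $m$ is either the Dirac mass $\delta_0$ (*point nuclei*) or a smooth probability density supported in the interior of $\Omega$ (*smeared nuclei*).

With the convention $\hat f(k)=\int f(x)e^{-ik\cdot x}dx$, the Coulomb energy and the Pekar functional are
$$
D(f)=\frac12\iint\frac{f(x)f(y)}{|x-y|}\,dx\,dy=\frac1{4\pi^2}\int\frac{|\hat f(k)|^2}{|k|^2}\,dk,
\qquad
\mathcal P(\varphi)=\int|\nabla\varphi|^2-D(\varphi^2).
$$
Orbitals belong to $\mathcal S=\{\varphi\in H^1(\mathbb R^3;\mathbb R):\|\varphi\|_2=1\}$. Complex orbitals give the same infima.

If $\Lambda$ has $N$ points, the Hartree energy of the neutral system is
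$$
\mathcal E_\Lambda(\varphi_1,\dots,\varphi_N)=\sum_{i=1}^N\mathcal P(\varphi_i)+D(\rho)-\int\bigl(m_\Lambda*|x|^{-1}\bigr)\rho+R_\Lambda,
\qquad \rho=\sum_{i=1}^N\varphi_i^2,
$$
where $R_\Lambda$ is the Coulomb repulsion between distinct nuclei. This is the expectation of the many-body Hamiltonian in the state $\varphi_1\otimes\dots\otimes\varphi_N$. We denote its infimum by $E_\Lambda$.

A sequence of finite sets $\Lambda_n\subset\Gamma$ is a *Van Hove sequence* if $|(\Lambda_n+y)\setminus\Lambda_n|=o(|\Lambda_n|)$ for every $y\in\Gamma$.

### 1.2. The periodic model.

Writing $\sum'$ for a sum over $\Gamma^*\setminus\{0\}$, we define
$$
G(x)=\frac{4\pi}{|\Omega|}{\sum_k}'\frac{e^{ik\cdot x}}{|k|^2},
\qquad
D_\Gamma(f)=\frac12\int(G*f)f=\frac{2\pi}{|\Omega|}{\sum_k}'\frac{|\hat f(k)|^2}{|k|^2}.
$$
Let $M=\iint\bigl(G(x-y)-|x-y|^{-1}\bigr)\,m(dx)\,m(dy)$, the integrand being extended by continuity to $x=y$. The periodic Hartree problem is
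$$
\mathcal E_{\rm per}(\varphi)=\mathcal P(\varphi)+D_\Gamma(\varphi^2)-\int(G*m)\varphi^2+\frac M2,
\qquad
e_{\rm per}=\inf_{\mathcal S}\mathcal E_{\rm per}.
$$
It describes the state whose orbitals are all the lattice translates of $\varphi$. Catto, Le Bris and Lions [5] introduced this problem, proved that it is well posed, and conjectured that for Van Hove sequences
$$
\lim_{n\to\infty}\frac{E_{\Lambda_n}}{|\Lambda_n|}=e_{\rm per}. \tag{$\mathcal H$}
$$

Such formulas are known for the Thomas–Fermi model [13], the Thomas–Fermi–von Weizsäcker model [3], the restricted Hartree model [5] and the reduced Hartree–Fock model [4]. All these models are convex, so averaging over translations lowers the energy. Without convexity, periodicity can be lost, as Ricaud showed for the Thomas–Fermi–Dirac–von Weizsäcker model [17]. The general methods of [6, 8] prove the existence of thermodynamic limits but do not reduce them to a problem on one cell. To our knowledge, $(\mathcal H)$ had not been proved or disproved for any crystal.

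### 1.3. Point nuclei.

**Theorem 1** (Thermodynamic limit). *Let $m=\delta_0$. For every lattice $\Gamma_1$ there exist $0<a_0\le a_1<\infty$ such that the following holds when $a\le a_0$ or $a\ge a_1$.*

*Formula $(\mathcal H)$ is valid for every Van Hove sequence, and $e_{\rm per}$ is achieved by an even function $\varphi_*$ with $\hat\varphi_*\ge0$.*

*Moreover, let $\rho_n$ be the density of any orbitals with energy $E_{\Lambda_n}+o(|\Lambda_n|)$. Set $\Phi_n=(m_{\Lambda_n}-\rho_n)*|x|^{-1}$ and $w_*=G-G*\varphi_*^2$. Then*
$$
\frac1{|\Lambda_n|}\int_{\Lambda_n+\Omega}|\nabla\Phi_n-\nabla w_*|^2\longrightarrow0. \tag{1.1}
$$

The thresholds come from compactness arguments. The theorem therefore does not decide the conjecture at a prescribed spacing, such as the normalization $\Gamma=\mathbb Z^3$ of [5].

Next, let $\Gamma'\subset\Gamma$ be a sublattice of finite index $N$. The energy per supercell of the state formed by the $\Gamma'$-translates of $N$ orbitals is
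$$
\mathcal E_{\rm per}^{\Gamma'}(\varphi_1,\dots,\varphi_N)=\sum_{i=1}^N\mathcal P(\varphi_i)+D_{\Gamma'}(\rho)-\int G\rho+\frac{NM}2.
$$

**Theorem 2** (Absence of symmetry breaking). *Under the assumptions of theorem 1, $\mathcal E^{\Gamma'}_{\rm per}\ge Ne_{\rm per}$ on $\mathcal S^N$ for every $\Gamma'$. Equality holds if and only if $\varphi_i=\pm\varphi_*(\cdot-y_i)$, where the points $y_i\in\Gamma$ represent all the classes of $\Gamma/\Gamma'$.*

At high density each orbital covers many cells, and the energy that pins it to a site is very small. We do not estimate this energy. We use instead that for every probability density $\rho$ the Fourier coefficients of $G-G*\rho$ have nonnegative real part, because $|\hat\rho|\le1$. In an even potential of this kind, replacing $\hat\varphi$ by $|\hat\varphi|$ does not raise the energy, and it centres the orbital on a nucleus. This rearrangement has been used for other equations by Lenzmann and Sok [11] and by Bugiera, Lenzmann and Sok [2].

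A duality argument then reduces $(\mathcal H)$ to a uniqueness property for one even orbital. At high density we obtain this property from the results of Lieb [12] and Lenzmann [10] on the Pekar problem. At low density we obtain it from an inequality for the hydrogen atom (lemma 6.1).

### 1.4. Smeared nuclei.

The sign property above can fail for smeared nuclei, and so can the conjecture.

**Theorem 3** (Failure of the one-cell formula). *There are arbitrarily small $a>0$ with the following property. For $\Gamma=a\mathbb Z^3$, there exist a smeared nuclear charge $m$ with cubic symmetry and a Van Hove sequence of cubes such that*
$$
\limsup_{n\to\infty}\frac{E_{\Lambda_n}}{|\Lambda_n|}<e_{\rm per}.
$$

### 1.5. Open questions.

*1.5.1. Intermediate densities.* We do not know whether $(\mathcal H)$ holds for point nuclei when $a_0<a<a_1$. The upper bound in proposition 3.2 and the criterion in proposition 4.1 apply at every density.

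*1.5.2. Smeared nuclei.* Theorem 3 does not identify the optimal arrangement of the orbitals.

## 2. Pekar functionals with an external potential

### 2.1. Basic estimates

For a real potential $W$ with $\|W\|_{\rm ul}:=\sup_z\|W\|_{L^2(B_1(z))}<\infty$, set
$$
\mathcal P_W(\varphi)=\mathcal P(\varphi)-\int W\varphi^2,\qquad e(W)=\inf_{\mathcal S}\mathcal P_W.
$$
Hardy's inequality and the Gagliardo–Nirenberg inequality on unit cubes give
$$
D(\varphi^2)\le\|\nabla\varphi\|_2\|\varphi\|_2^3,
\qquad
\int|W|\varphi^2\le C\|W\|_{\rm ul}\|\varphi\|_{H^1}^{3/2}\|\varphi\|_2^{1/2}. \tag{2.1}
$$
Thus the sublevel sets of $\mathcal P_W$ in $\mathcal S$ are bounded in $H^1$, uniformly for bounded $\|W\|_{\rm ul}$, and $e$ is locally Lipschitz for $\|\cdot\|_{\rm ul}$.

By duality, the periodization $\varphi\mapsto(\varphi^2)_\Gamma$ is continuous from $H^1$ to $L^2(\Omega)$. This justifies the Fourier series below and shows that $\mathcal E_{\rm per}$ is continuous on $\mathcal S$.

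### 2.2. Localization

Let $\zeta\in C_c^\infty(B_\ell)$ satisfy $\int\zeta^2=1$ and $\int|\nabla\zeta|^2\le C\ell^{-2}$. For $\varphi\in\mathcal S$, define the probability density $p(z)=\int\zeta(\cdot-z)^2\varphi^2$. Where $p(z)>0$, let $\varphi_z=p(z)^{-1/2}\zeta(\cdot-z)\varphi\in\mathcal S$.

We have $\int p(z)\varphi_z^2\,dz=\varphi^2$. Expanding the kinetic energy and the quadratic form $D$, we obtain
$$
\mathcal P_W(\varphi)=\int p(z)\bigl[\mathcal P_W(\varphi_z)+D(\varphi_z^2-\varphi^2)\bigr]dz-\int|\nabla\zeta|^2. \tag{2.2}
$$

**Lemma 2.1** (Slowly varying cutoffs). *Let $w\in L^2_{\rm loc}$ be periodic with mean zero. If $L\ge1$, $0\le\chi\le1$ and $|\nabla\chi|\le1/L$, then $e(\chi w)\ge e(w)-C_wL^{-2/3}$.*

*Proof.* The average of $\mathcal P_w(\varphi(\cdot-b))$ over $b\in\Omega$ is $\mathcal P(\varphi)$. Hence $\mathcal P\ge e(w)$ on $\mathcal S$, and so $\mathcal P_{\tau w}\ge e(w)$ for $0\le\tau\le1$.

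Take $\ell=L^{1/3}$ and $\eta=\ell/L$. Since $|\chi-\chi(z)|\le\eta$ on the support of $\varphi_z$,
$$
\mathcal P_{\chi w}(\varphi_z)\ge(1-\eta)\mathcal P_{\chi(z)w}(\varphi_z)+\eta\,\mathcal P_{2|w|}(\varphi_z)\ge(1-\eta)e(w)+\eta\,e(2|w|).
$$
We conclude by (2.2). ∎

### 2.3. The Fourier modulus

Let
$$
\mathcal C=\{\varphi\in\mathcal S:\hat\varphi\ge0\}.
$$
Every $\varphi\in\mathcal C$ is even, and satisfies $0\le\widehat{\varphi^2}\le1$ and $\int\varphi e^{-|x|^2}\ge0$. For $\varphi\in\mathcal S$, let $\varphi^\sharp\in\mathcal C$ be the function whose Fourier transform is $|\hat\varphi|$.

**Lemma 2.2.** *Let $\varphi\in\mathcal S$. If $w\in L^2_{\rm loc}$ is real and periodic with nonnegative Fourier coefficients, then $\mathcal P_w(\varphi^\sharp)\le\mathcal P_w(\varphi)$. For point nuclei, $\mathcal E_{\rm per}(\varphi^\sharp)\le\mathcal E_{\rm per}(\varphi)$.*

*Proof.* The kinetic energy is unchanged, and
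$$
|\widehat{\varphi^2}|=(2\pi)^{-3}|\hat\varphi*\hat\varphi|\le\widehat{(\varphi^\sharp)^2}\le1. \tag{2.3}
$$
This gives the first assertion. For the second, use also that $|z|^2-2\operatorname{Re}z\ge t^2-2t$ when $|z|\le t\le1$. ∎

### 2.4. The free Pekar problem

We use three known facts.

1. The minimizers for $e(0)<0$ are the functions $\pm Q(\cdot-y)$, where $Q$ is positive and radial (Lieb [12]). The function $Q$ is a Schwartz function with exponential decay, and $-\Delta Q+\lambda Q=(Q^2*|x|^{-1})Q$ with $\lambda>0$.
2. Every minimizing sequence converges in $H^1$ to $Q$, up to translations and signs (Lions [14]).
3. The kernel of the operator
$$
\mathcal Lh=-\Delta h+\lambda h-(Q^2*|x|^{-1})h-2Q\,\bigl((Qh)*|x|^{-1}\bigr)
$$
is spanned by $\partial_1Q,\partial_2Q,\partial_3Q$ (Lenzmann [10]).

The following consequence is standard; see also [7].

**Lemma 2.3.** *There is $c>0$ such that $\langle h,\mathcal Lh\rangle\ge c\|h\|_{H^1}^2$ whenever $h$ is $L^2$-orthogonal to $Q$ and to all $\partial_jQ$. Moreover, for $\varphi\in\mathcal S$,*
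$$
\mathcal P(\varphi)-e(0)\ge c\min\{1,d(\varphi)^2\},
\qquad d(\varphi)=\inf_{\pm,\,y}\|\varphi\mp Q(\cdot-y)\|_{H^1}. \tag{2.4}
$$

*Proof.* For small $h\perp Q$, the energy of $(Q+h)/\|Q+h\|_2$ is $e(0)+\langle h,\mathcal Lh\rangle+O(\|h\|_{H^1}^3)$. So $\mathcal L\ge0$ on $Q^\perp$, and a vector $h\perp Q$ on which the form vanishes satisfies $\mathcal Lh=\alpha Q$ for some $\alpha$.

The function $R=2Q+x\cdot\nabla Q$ satisfies $\mathcal LR=-2\lambda Q$ and $\langle R,Q\rangle=\frac12$. Testing against $R$ gives $\alpha=0$, so $h\in\ker\mathcal L$. Since $\mathcal L$ is a form-compact perturbation of $-\Delta+\lambda$, the first assertion follows.

By fact 2, it suffices to prove (2.4) when $d(\varphi)$ is small. Choose the sign and the translation that minimize the $L^2$ distance. The difference is then orthogonal to the translation modes, and the expansion above applies. ∎

### 2.5. Local convexity

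Let $\psi_0\in\mathcal S$ be even, let $u_n\to1$ uniformly, and let $\|W_n\|_{\rm ul}$ be bounded. For even $\psi\in H^1\setminus\{0\}$, put $\nu_n=\int u_n^2\psi^2$ and
$$
\mathcal G_n(\psi)=\frac1{\nu_n}\int\bigl(u_n^2|\nabla\psi|^2-W_n\psi^2\bigr)-\frac{D(u_n^2\psi^2)}{\nu_n^2}+(\nu_n-1)^2.
$$

**Lemma 2.4.** *Assume that $\mathcal G_n''(\psi_0)[h,h]\ge c\|h\|_{H^1}^2$ for all even $h$ and all large $n$, with $c>0$. Then there is an $H^1$ ball $B$ centred at $\psi_0$ such that, for each large $n$, every minimizing sequence of $\mathcal G_n$ contained in $B$ converges in $H^1$.*

*Proof.* By (2.1), the third derivatives of $\mathcal G_n$ are bounded near $\psi_0$, uniformly in large $n$. Hence $\mathcal G_n''\ge c/2$ on a fixed ball $B$. Comparison with the midpoint gives, for even $\psi,\psi'\in B$,
$$
\tfrac c8\|\psi-\psi'\|_{H^1}^2\le\mathcal G_n(\psi)+\mathcal G_n(\psi')-2\inf\mathcal G_n. \qquad∎
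$$

## 3. Bounds on the energy per cell

### 3.1. Smearing the nuclei

For point nuclei, fix a smooth radial probability density $\omega$ supported in a small ball inside $\Omega$. By Newton's theorem, $Y=|x|^{-1}-\omega*|x|^{-1}$ is nonnegative and supported in that ball. Put
$$
\bar Y=\frac1{|\Omega|}\int Y=\frac{2\pi}{3|\Omega|}\int|x|^2\omega.
$$
Then
$$
G=G*\omega+Y_\Gamma-\bar Y,\qquad D_\Gamma(\omega)-D(\omega)=\frac M2+\bar Y. \tag{3.1}
$$
The first identity follows by comparing Fourier coefficients. The second holds because $G-|x|^{-1}-\frac{2\pi}{3|\Omega|}|x|^2$ is harmonic near $0$.

For smeared nuclei, take $\omega=m$ and $Y=0$. In both cases $R_\Lambda=D(\omega_\Lambda)-|\Lambda|D(\omega)$, and therefore
$$
\mathcal E_\Lambda=\sum_i\mathcal P(\varphi_i)+D(\omega_\Lambda-\rho)-\int Y_\Lambda\rho-|\Lambda|D(\omega), \tag{3.2}
$$
$$
\mathcal E_{\rm per}(\varphi)=\mathcal P(\varphi)+D_\Gamma(\omega-\varphi^2)-\int Y_\Gamma\varphi^2-D(\omega). \tag{3.3}
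$$

### 3.2. The upper bound

**Lemma 3.1.** *Let $\sigma$ be a real Schwartz function with $\int\sigma=0$ and $\int x\sigma=0$. Along any Van Hove sequence in any lattice $\Gamma$, we have $D(\sigma_{\Lambda_n})/|\Lambda_n|\to D_\Gamma(\sigma)$.*

*Proof.* The function $g=|\hat\sigma|^2/|k|^2$ is continuous, vanishes at $0$, and decays rapidly. The quotient equals $2\pi/|\Omega|$ times the mean over $\mathbb R^3/\Gamma^*$ of $g_{\Gamma^*}F_n$, where
$$
F_n(k)=\frac1{|\Lambda_n|}\Bigl|\sum_{y\in\Lambda_n}e^{-ik\cdot y}\Bigr|^2.
$$
The $F_n$ are nonnegative and have mean one. Their Fourier coefficients $|\Lambda_n\cap(\Lambda_n+y)|/|\Lambda_n|$ tend to $1$. So they converge weakly to the Dirac mass at $0$. ∎

**Proposition 3.2** (Upper bound). *For point nuclei and every $a>0$, every Van Hove sequence satisfies $\limsup E_{\Lambda_n}/|\Lambda_n|\le e_{\rm per}$.*

*Proof.* Let $\varphi\in\mathcal S\cap C_c^\infty$ be even, and use the orbitals $\varphi(\cdot-y)$ with $y\in\Lambda_n$. Apply lemma 3.1 to $\sigma=\omega-\varphi^2$. By (3.2) and (3.3), the energy per cell tends to $\mathcal E_{\rm per}(\varphi)$. By density, the limit superior is at most $\mathcal E_{\rm per}(\varphi)$ for every even $\varphi\in\mathcal S$. Lemma 2.2 concludes the proof. ∎

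### 3.3. The lower bound

**Proposition 3.3** (Lower bound). *Let $m=\delta_0$, $\phi\in\mathcal S$ and $w=G-G*\phi^2$. For any orbitals on a Van Hove sequence, with total potentials $\Phi_n$,*
$$
\liminf_{n\to\infty}\frac1{|\Lambda_n|}\Bigl(\mathcal E_{\Lambda_n}-\frac1{8\pi}\int_{\Lambda_n+\Omega}|\nabla(\Phi_n-w)|^2\Bigr)\ge e(w)-D_\Gamma(\phi^2)+\frac M2.
$$

*Proof.* We omit the index $n$. The function $v=G*(\omega-\phi^2)\in H^2_{\rm loc}$ is periodic, and
$$
Y_\Gamma+v=w+\bar Y,\qquad \frac1{8\pi}\int_\Omega|\nabla v|^2=D_\Gamma(\omega-\phi^2).
$$
Fix $L\ge1$. Let $\chi=(1-\operatorname{dist}(\cdot,\Lambda+\Omega)/L)_+$ and $V=(\omega_\Lambda-\rho)*|x|^{-1}$. Completing the square gives
$$
D(\omega_\Lambda-\rho)=\frac1{8\pi}\int|\nabla(V-\chi v)|^2+\int\chi v(\omega_\Lambda-\rho)-\frac1{8\pi}\int|\nabla(\chi v)|^2.
$$
On $\Lambda+\Omega$ we have $\nabla(V-\chi v)=\nabla(\Phi-w)$.

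Only $o(|\Lambda|)$ cells outside $\Lambda+\Omega$ meet the support of $\chi$. Therefore
$$
\int\chi v\,\omega_\Lambda-\frac1{8\pi}\int|\nabla(\chi v)|^2=|\Lambda|\bigl(D_\Gamma(\omega)-D_\Gamma(\phi^2)+o(1)\bigr).
$$
Finally, $Y_\Lambda+\chi v\le\chi(Y_\Gamma+v)\le\chi w+\bar Y$. By lemma 2.1, every orbital satisfies
$$
\mathcal P(\varphi_i)-\int(Y_\Lambda+\chi v)\varphi_i^2\ge e(w)-\bar Y-C_wL^{-2/3}.
$$
Insert these relations into (3.2) and use (3.1). Then let $n\to\infty$, and afterwards $L\to\infty$. ∎

## 4. A duality criterion

In sections 4 to 6 the nuclei are points. Let $K$ be the set of even sequences $s\in[0,1]^{\Gamma^*\setminus\{0\}}$. It is convex, and compact in the product topology. Define
$$
w_s=\frac{4\pi}{|\Omega|}{\sum_k}'\frac{1-s_k}{|k|^2}e^{ik\cdot x},
\qquad
\langle s,t\rangle_*=\frac{2\pi}{|\Omega|}{\sum_k}'\frac{s_kt_k}{|k|^2},
\qquad
b(s)=e(w_s)-\|s\|_*^2.
$$
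Since $\sum'|k|^{-4}<\infty$, the map $s\mapsto w_s\in L^2(\Omega)$ is continuous. Thus $b:K\to[-\infty,\infty)$ is upper semicontinuous, and $b(0)$ is finite. From now on, **$s$ denotes a maximizer of $b$**. In particular $\|s\|_*<\infty$.

For $\varphi\in\mathcal C$, the sequence $t(\varphi)=(\widehat{\varphi^2}(k))_k$ belongs to $K$ and depends continuously on $\varphi$ in the norm $\|\cdot\|_*$. For every $s'\in K$,
$$
\mathcal P_{w_{s'}}(\varphi)=\mathcal P_G(\varphi)+2\langle s',t(\varphi)\rangle_*. \tag{4.1}
$$
By lemma 2.2, $e(w_{s'})=\inf_{\mathcal C}\mathcal P_{w_{s'}}$.

**Proposition 4.1.** *The conclusions of theorems 1 and 2 hold under the following assumption:*
$$
\text{every minimizing sequence for }e(w_s)\text{ in }\mathcal C\text{ converges in }H^1. \tag{$\mathcal U$}
$$

*Proof.* By interlacing two sequences, we see that they all have the same limit $\varphi_*$. It is the only minimizer in $\mathcal C$. Put $\rho_*=\varphi_*^2$ and $t=t(\varphi_*)$.

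**Claim 1.** *We have $s=t$. In other words, $w_s=w_*:=G-G*\rho_*$.*

For $0<\tau<1$, let $s^\tau=s+\tau(t-s)$. Choose $\varphi_\tau\in\mathcal C$ with $\mathcal P_{w_{s^\tau}}(\varphi_\tau)\le e(w_{s^\tau})+\tau^2$. As $\tau\to0$, these functions are minimizing for $e(w_s)$, so $\varphi_\tau\to\varphi_*$. By (4.1),
$$
0\ge b(s^\tau)-b(s)\ge2\tau\langle t-s,t(\varphi_\tau)-s\rangle_*-\tau^2\bigl(1+\|t-s\|_*^2\bigr).
$$
Dividing by $\tau$ and letting $\tau\to0$ gives $\|t-s\|_*=0$.

**Claim 2.** *The minimizers of $\mathcal P_{w_*}$ in $\mathcal S$ are the functions $\pm\varphi_*(\cdot-y)$ with $y\in\Gamma$.*

The potential $w_*$ has nonnegative Fourier coefficients. So the Euler–Lagrange equation gives, for some $\mu\in\mathbb R$,
$$
(|\xi|^2+\mu)\hat\varphi_*(\xi)\ge\frac1{2\pi^2}\int\frac{\hat\rho_*(k)}{|k|^2}\hat\varphi_*(\xi-k)\,dk\quad\text{a.e.}
$$
Since $\hat\rho_*>0$ near $0$, the function $\hat\varphi_*$ is positive almost everywhere in a fixed neighbourhood of its support. Hence $\hat\varphi_*>0$ almost everywhere. It follows that $0<\hat\rho_*(k)<1$ for $k\ne0$.

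Let $\varphi$ be any minimizer. Then $\varphi^\sharp=\varphi_*$ and $D(\varphi^2)=D(\rho_*)$. So the first inequality in (2.3) is an equality everywhere. Set $\theta=\hat\varphi/|\hat\varphi|$ and $\Theta=\widehat{\varphi^2}/\hat\rho_*$. The function $\Theta$ is continuous, and
$$
\theta(\xi)\theta(\eta)=\Theta(\xi+\eta)\quad\text{for a.e. }(\xi,\eta).
$$
Thus $\theta$ has a continuous representative, and $\theta/\theta(0)$ is a character. Since $\varphi$ is real, $\varphi=\pm\varphi_*(\cdot-y)$ for some $y\in\mathbb R^3$.

Equality of the potential energies reads
$$
{\sum_k}'\frac{(1-t_k)t_k}{|k|^2}(1-\cos k\cdot y)=0,
$$
which forces $y\in\Gamma$. This proves the claim.

Now let $\Gamma'$ have index $N$, and let $R$ be a set of representatives of $\Gamma/\Gamma'$. The Fourier transform of $(\rho_*)_R$ equals $N\hat\rho_*$ on $\Gamma^*$ and vanishes on $\Gamma'^*\setminus\Gamma^*$. Therefore
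$$
\mathcal E^{\Gamma'}_{\rm per}=\sum_{i=1}^N\mathcal P_{w_*}(\varphi_i)+D_{\Gamma'}\bigl(\rho-(\rho_*)_R\bigr)-ND_\Gamma(\rho_*)+\frac{NM}2.
$$
For $N=1$ this shows that
$$
e_{\rm per}=\mathcal E_{\rm per}(\varphi_*)=e(w_*)-D_\Gamma(\rho_*)+\frac M2. \tag{4.2}
$$
For general $N$ it gives the inequality of theorem 2. By claim 2, equality holds exactly when $\varphi_i=\pm\varphi_*(\cdot-y_i)$ with $y_i\in\Gamma$ and $\sum_ie^{-ik\cdot y_i}=0$ on $\Gamma'^*\setminus\Gamma^*$. By Fourier inversion on $\Gamma/\Gamma'$, the last condition says that each class occurs once.

Finally, $(\mathcal H)$ and (1.1) follow from (4.2), proposition 3.2, and proposition 3.3 with $\phi=\varphi_*$. ∎

## 5. Dense crystals

**Proposition 5.1.** *Property $(\mathcal U)$ holds for all sufficiently small $a$.*

*Proof.* Take any sequence $a_n\to0$ and let $w_n$ be the corresponding potentials $w_s$. It suffices to prove $(\mathcal U)$ for large $n$.

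The rescaled potential $\tilde w_n=a_n^2w_n(a_n\cdot)$ is $\Gamma_1$-periodic and even. Because $0\le1-s_k\le1$, its $L^2$ norm on a cell is $O(a_n)$. Apply the implicit function theorem to $-\Delta u-\tilde wu=\varepsilon u$ at $(u,\varepsilon,\tilde w)=(1,0,0)$, among even functions $u\in H^2(\mathbb R^3/\Gamma_1)$ of mean one. After scaling back, we obtain even periodic functions $u_n\in H^2_{\rm loc}$ and numbers $\varepsilon_n$ with
$$
-\Delta u_n-w_nu_n=\varepsilon_nu_n,\qquad\|u_n-1\|_\infty=O(a_n).
$$
Since $\nabla u_n\in L^6_{\rm loc}$, multiplication by $u_n$ is an isomorphism of $H^1$. Integration by parts gives, whenever $u_n\psi\in\mathcal S$,
$$
\mathcal P_{w_n}(u_n\psi)-\varepsilon_n=\int u_n^2|\nabla\psi|^2-D(u_n^2\psi^2). \tag{5.1}
$$

Define $\mathcal G_n$ as in section 2.5, with $W_n=0$ and $\psi_0=Q$. Then $\inf\mathcal G_n=e(w_n)-\varepsilon_n$. If $h=\alpha Q+h^\perp$ with $h^\perp\perp Q$, then
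$$
\mathcal G_n''(Q)[h,h]=2\langle h^\perp,\mathcal Lh^\perp\rangle+8\alpha^2+o(1)\|h\|_{H^1}^2.
$$
Even functions are orthogonal to the $\partial_jQ$. By lemma 2.3, the assumption of lemma 2.4 holds. Let $B$ be the resulting ball.

Suppose that $\varphi_n=u_n\psi_n\in\mathcal C$ and $\mathcal P_{w_n}(\varphi_n)\le e(w_n)+1/n$. By (5.1) and (2.1), $(\psi_n)$ is bounded in $H^1$ and $\psi_n/\|\psi_n\|_2$ is minimizing for $e(0)$. Hence $\psi_n\mp Q(\cdot-y_n)\to0$ in $H^1$ for some points $y_n$ and some signs. Evenness gives $y_n\to0$. The inequality $\int\varphi_ne^{-|x|^2}\ge0$ fixes the sign. Thus $\psi_n\to Q$.

The choice of $\varphi_n$ was arbitrary. So for large $n$, every $\varphi\in\mathcal C$ with energy at most $e(w_n)+1/n$ satisfies $\varphi/u_n\in B$. Lemma 2.4 gives $(\mathcal U)$. ∎

## 6. Dilute crystals and proof of theorems 1 and 2

### 6.1. An inequality for the hydrogen atom

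Let
$$
\varphi_0=\frac{e^{-|x|/2}}{\sqrt{8\pi}},\qquad\rho_0=\varphi_0^2,\qquad
H(\varphi)=\int|\nabla\varphi|^2-\frac{\varphi^2}{|x|}+\frac{\varphi^2}4.
$$
Then $\varphi_0\in\mathcal C$ and $H\ge0$, with kernel spanned by $\varphi_0$. On $\varphi_0^\perp$ we have $H(h)\ge\frac3{16}\|h\|_2^2$, and hence $H(h)\ge c\|h\|_{H^1}^2$.

The potential of the neutral atom,
$$
U=|x|^{-1}-\rho_0*|x|^{-1}=\Bigl(\frac1{|x|}+\frac12\Bigr)e^{-|x|},
$$
is positive and strictly decreasing in $|x|$. For $\varphi\in\mathcal S$,
$$
\mathcal P_U(\varphi)-\mathcal P_U(\varphi_0)=H(\varphi)-D(\varphi^2-\rho_0). \tag{6.1}
$$

The next proof completes a square using the cumulative mass. This device appears in a different setting in [1, 16].

**Lemma 6.1.** *There is $c>0$ such that $H(\varphi)\ge(1+c)D(\varphi^2-\rho_0)$ for every radial $\varphi\in\mathcal S$.*

*Proof.* By density, assume that $\varphi\in C_c^\infty$. On $(0,\infty)$ define
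$$
u=\sqrt{4\pi}\,r\varphi,\qquad\beta=\frac1r-\frac12,\qquad p_0=\frac{r^2e^{-r}}2,\qquad F(r)=\int_0^r(u^2-p_0).
$$
Then $p_0'=2\beta p_0$, and
$$
H(\varphi)=\int_0^\infty(u'-\beta u)^2,\qquad D(\varphi^2-\rho_0)=\frac12\int_0^\infty\frac{F^2}{r^2}.
$$
Expand $(u'-\beta u+\gamma Fu)^2\ge0$ and substitute $u^2=p_0+F'$. This gives
$$
H(\varphi)\ge\int_0^\infty\Bigl[-\gamma F(F''-2\beta F')-\gamma^2F^2(p_0+F')\Bigr]
=\gamma\int_0^\infty\Bigl(F'^2+\frac{F^2}{r^2}-\gamma p_0F^2\Bigr).
$$
The boundary terms and the cubic term vanish, because $F=O(r^3)$ at $0$ and $F$ decays exponentially at infinity.

Take $\gamma=2/3$ and write $F=\sqrt r\,z(t)$ with $t=\log r$. We obtain
$$
H(\varphi)\ge\frac23\int_{\mathbb R}\Bigl(z'^2+\frac54z^2-Wz^2\Bigr),
\qquad
D(\varphi^2-\rho_0)=\frac12\int_{\mathbb R}z^2,
$$
where $W(t)=\frac13\exp(4t-e^t)$.

Keller's inequality [9] states that, for $W\ge0$ on the line,
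$$
\int(z'^2-Wz^2)\ge-\kappa\int z^2,\qquad\kappa=\frac4{3\sqrt3\,\pi}\int W^{3/2}.
$$
In our case
$$
\kappa=\frac4{27\pi}\int_0^\infty r^5e^{-3r/2}\,dr=\frac{10240}{6561\,\pi}<\frac12.
$$
Therefore $\frac23(\frac54-\kappa)>\frac12$, which proves the lemma. ∎

**Lemma 6.2.** *Every minimizing sequence for $e(U)$ converges in $H^1$ to $\varphi_0$, up to signs. Moreover,*
$$
q(h):=H(h)-4D(\varphi_0h)\ge c\|h\|_{H^1}^2\qquad\text{for all even }h\perp\varphi_0.
$$

*Proof.* Testing with $Q$ shows that $e(U)<e(0)$. Along a subsequence, a minimizing sequence $\varphi_n$ converges weakly in $H^1$ and almost everywhere to some $\varphi$, of mass $\mu\le1$. The nonlocal Brezis–Lieb lemma (see [15, section 4] and the references there) gives
$$
D(\varphi_n^2)=D(\varphi^2)+D((\varphi_n-\varphi)^2)+o(1).
$$
We have $\mathcal P_W(\psi)\ge\|\psi\|_2^2\,e(W)$ when $\|\psi\|_2\le1$. It follows that $e(U)\ge\mu\,e(U)+(1-\mu)e(0)$. Hence $\mu=1$, the convergence is strong, and $\varphi$ is a minimizer.

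The symmetric decreasing rearrangement of $|\varphi|$ is also a minimizer, with the same value of $\int U\varphi^2$. As $U$ is strictly decreasing, $|\varphi|$ is radial. By (6.1) and lemma 6.1, $|\varphi|=\varphi_0$, and so $\varphi=\pm\varphi_0$.

The form $q$ splits over spherical harmonics. For radial $h\perp\varphi_0$, the second order expansion of lemma 6.1 at $\varphi_0$ gives $H(h)\ge4(1+c)D(\varphi_0h)$.

The remaining even harmonics have degree at least $2$. On them $-\Delta\ge\frac{25}4|x|^{-2}$, and therefore
$$
4D(\varphi_0h)\le\frac{32\pi}{25}\int|x|^2\rho_0h^2\le\frac{16}{25e^2}\|h\|_2^2\le\frac12H(h).
$$
Thus $q\ge cH$ on even functions orthogonal to $\varphi_0$. ∎

### 6.2. Uniqueness at low density

**Proposition 6.3.** *Property $(\mathcal U)$ holds for all sufficiently large $a$.*

*Proof.* Take any sequence $a_n\to\infty$. Write $\Gamma_n$ for $a_n\Gamma_1$ and put $U_n=U_{\Gamma_n}$. The norms $\|U_n\|_{\rm ul}$ are bounded, and $\int(U_n-U)h^2\to0$ for each fixed $h\in H^1$.

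Let $y(z)$ be a point of $\Gamma_n$ nearest to $z$, and let $\ell=\sqrt{a_n}$. By exponential decay,
$$
0\le U_n-U(\cdot-y(z))\le o(1)\quad\text{on }B_\ell(z),\text{ uniformly in }z. \tag{6.2}
$$

**Claim 1.** *We have $e(U_n)\to e(U)$. If $\varphi_n\in\mathcal C$ and $\mathcal P_{U_n}(\varphi_n)\to e(U)$, then $\varphi_n\to\varphi_0$ in $H^1$.*

By (2.2) and (6.2), $e(U_n)\ge e(U)-o(1)$. Since $U_n\ge U$, also $e(U_n)\le e(U)$.

For the second assertion, the same two formulas provide points $z_n$ such that, with $\phi_n=(\varphi_n)_{z_n}$ and $y_n=y(z_n)$,
$$
\mathcal P_U(\phi_n(\cdot+y_n))\to e(U),\qquad D(\phi_n^2-\varphi_n^2)\to0.
$$
Lemma 6.2 gives $D(\varphi_n^2-\rho_0(\cdot-y_n))\to0$. Evenness of $\varphi_n$ then forces $y_n=0$ for large $n$.

Every weak $H^1$ limit point of $(\varphi_n)$ therefore has square $\rho_0$. It equals $\varphi_0$, because $\varphi_n\in\mathcal C$. Thus $\varphi_n\to\varphi_0$ in $L^2$. By (2.1) the potential and Coulomb energies converge. Hence so do the kinetic energies, which proves the claim.

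**Claim 2.** *Up to an additive constant, $w_s$ equals $W_n=U_n+v_n$, where $\|v_n\|_{\rm ul}\to0$.*

Let $t=t(\varphi_0)$. The potential $w_t$ is $U_n$ minus its mean. By maximality of $s$ and (4.1),
$$
e(w_t)-\|t\|_*^2\le b(s)\le\mathcal P_{w_s}(\varphi_0)-\|s\|_*^2=\mathcal P_{w_t}(\varphi_0)-\|t\|_*^2-\|s-t\|_*^2.
$$
So $\|s-t\|_*^2\le\mathcal P_{U_n}(\varphi_0)-e(U_n)\to0$.

The function $v_n=w_s-w_t$ is periodic with mean zero, and $\int_\Omega|\nabla v_n|^2=8\pi\|s-t\|_*^2$. The Sobolev–Poincaré inequality into $L^6$ is scale invariant. Hence $\|v_n\|_{L^6(\Omega)}\to0$, which proves the claim.

Define $\mathcal G_n$ as in section 2.5, with $u_n=1$ and this $W_n$.

**Claim 3.** *For large $n$, $\mathcal G_n''(\varphi_0)$ is uniformly coercive on even functions.*

Put $T(h)=\int|\nabla h|^2+h^2/4$. Since $U<|x|^{-1}$ and $H\ge0$, we have $\int Uh^2<T(h)$ for $h\ne0$. The left side is weakly continuous, so $\int Uh^2\le\vartheta T(h)$ for some $\vartheta<1$. Apply this to suitable translates of $\zeta(\cdot-z)h$, use (6.2), and integrate in $z$. The result is
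$$
\int U_nh^2\le(\vartheta+o(1))\,T(h). \tag{6.3}
$$

Let $\mathcal G_\infty$ be the functional with $u=1$ and $W=U$. Set $J(h)=\frac12\mathcal G_\infty''(\varphi_0)[h,h]$. For $h=\alpha\varphi_0+h^\perp$ with $h^\perp\perp\varphi_0$, we have $J(h)=q(h^\perp)+4\alpha^2$. So $J$ is coercive on even functions by lemma 6.2. Moreover, $J-T$ is weakly continuous. Since $(W_n-U)\varphi_0\to0$ in $H^{-1}$,
$$
\tfrac12\mathcal G_n''(\varphi_0)[h,h]=J(h)-\int(U_n-U)h^2+o(1)T(h).
$$

Let $h_n$ be even with $T(h_n)=1$. Pass to a subsequence with $h_n\rightharpoonup h$, and put $g_n=h_n-h$. By (6.3),
$$
\tfrac12\mathcal G_n''(\varphi_0)[h_n,h_n]\ge J(h)+(1-\vartheta)T(g_n)+o(1).
$$
As $T(h)+T(g_n)\to1$, the claim follows.

Let $B$ be the ball given by lemma 2.4. By claims 1 and 2, for large $n$ it contains every $\varphi\in\mathcal C$ with $\mathcal P_{W_n}(\varphi)\le e(W_n)+1/n$. This proves $(\mathcal U)$. ∎

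*Proof of theorems 1 and 2.* Combine proposition 4.1 with propositions 5.1 and 6.3. ∎

## 7. Smeared nuclei and proof of theorem 3

We take the nuclear charge almost uniform and place the orbitals on a different lattice of the same density.

*Proof of theorem 3.* Define a rational matrix $A$ of determinant one by
$$
An=\Bigl(\tfrac{11}{20}(2n_1+n_2+n_3),\ n_2,\ \tfrac{10}{11}n_3\Bigr).
$$
Then $|An|^2>11/10$ for every $n\in\mathbb Z^3\setminus\{0\}$. Indeed, $|An|^2$ is at least

- $(11/10)^2$ if $n_2=n_3=0$;
- $(11/20)^2+(10/11)^2$ if $|n_2|+|n_3|=1$;
- $1+(10/11)^2$ otherwise.

Let $\Gamma=a\mathbb Z^3$ and $\kappa=2\pi/a$, and assume that $\kappa\ge1$. The lattice $\tilde\Gamma=aA^{-T}\mathbb Z^3$ has reciprocal lattice $\kappa A\mathbb Z^3$. Write $|\widehat{Q^2}(k)|=f(|k|)$.

**Claim 1.** *For every even smeared charge $m$, there is a Van Hove sequence of cubes with*
$$
\limsup_{n\to\infty}\frac{E_{\Lambda_n}}{|\Lambda_n|}\le e(0)-D(m)+2D_\Gamma(m)+2D_{\tilde\Gamma}(Q^2).
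$$

The lattice $\Gamma'=220\,\Gamma$ has index $N=220^3$ in both $\Gamma$ and $\tilde\Gamma$. Let $R=a\{0,\dots,219\}^3$, and let $\tilde R$ represent $\tilde\Gamma/\Gamma'$. Choose $x_0\in\mathbb R^3$ so that the neutral charge
$$
\sigma=m_R-(Q^2)_{\tilde R+x_0}
$$
has zero dipole moment.

Form cubes from the translates of $R$ by $220a\{0,\dots,n-1\}^3$. Put an orbital $Q$ at each point of the corresponding translates of $\tilde R+x_0$. By (3.2) and lemma 3.1, the energy per nucleus tends to $e(0)-D(m)+N^{-1}D_{\Gamma'}(\sigma)$. The claim follows from
$$
D_{\Gamma'}(\sigma)\le2ND_\Gamma(m)+2ND_{\tilde\Gamma}(Q^2).
$$

**Claim 2.** *There is $c_1>0$, independent of $a$ and $m$, such that*
$$
e_{\rm per}\ge e(0)-D(m)-D_\Gamma(m)+c_1\kappa f(\kappa)^2.
$$

Let $k=(\kappa,0,0)$ and $\varphi\in\mathcal S$. We have $D_\Gamma(m-\varphi^2)\ge\frac12D_\Gamma(\varphi^2)-D_\Gamma(m)$. So (3.3) and (2.4) give
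$$
\mathcal E_{\rm per}(\varphi)\ge e(0)-D(m)-D_\Gamma(m)+c\min\{1,d(\varphi)^2\}+\frac\kappa{8\pi^2}|\widehat{\varphi^2}(k)|^2.
$$
If $d(\varphi)\ge1$ this suffices, since $\kappa f(\kappa)^2$ is bounded. Otherwise $\|\nabla(\varphi^2-Q^2(\cdot-y))\|_1\le Cd(\varphi)$ for some $y$. Hence
$$
f(\kappa)\le|\widehat{\varphi^2}(k)|+\frac{Cd(\varphi)}\kappa.
$$
Squaring and multiplying by $\kappa$ proves the claim.

It remains to choose $a$ and $m$. The function $f$ decays rapidly. It is not compactly supported, because $\widehat{Q^2}$ is real analytic. For each integer $j\ge1$, let $\kappa_j$ maximize $\kappa^jf(\kappa)$. Then $\kappa_j\to\infty$, $f(\kappa_j)>0$, and $f(\tau\kappa_j)\le\tau^{-j}f(\kappa_j)$ for $\tau\ge1$.

For $\kappa=\kappa_j$ we obtain
$$
D_{\tilde\Gamma}(Q^2)=\frac\kappa{4\pi^2}\sum_{n\ne0}\frac{f(\kappa|An|)^2}{|An|^2}\le\frac{\kappa f(\kappa)^2}{4\pi^2}\sum_{n\ne0}|An|^{-2j-2}.
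$$
The last sum tends to zero as $j\to\infty$. For every large $j$, therefore, $2D_{\tilde\Gamma}(Q^2)<\frac12c_1\kappa f(\kappa)^2$.

Fix such a $j$ and set $a=2\pi/\kappa_j$. We have $D_\Gamma(m)\le C_a\|m-|\Omega|^{-1}\|_{L^2(\Omega)}^2$. So there is a smeared charge $m$ with cubic symmetry such that $3D_\Gamma(m)<\frac12c_1\kappa f(\kappa)^2$. Claims 1 and 2 now give the strict inequality. ∎
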